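\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\bF}{\mathbb F}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\End}{\operatorname{End}}

\newtheorem{MTh}{Main Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Invariant Structures on Spaces of Oriented\\[2mm]
Geodesics from the Jacobi Equation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
Alekseevsky, Guilfoyle and Klingenberg classified the invariant symplectic,
(para)complex and (para)K\"ahler structures on the spaces of oriented geodesics
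of pseudo-Riemannian space forms and of rank one symmetric spaces. We give a
short uniform proof, which needs neither tables of Lie brackets nor root systems.
The Jacobi equation gives all invariant endomorphisms and bilinear forms at once.
In non-constant curvature, every failure of closedness or integrability comes from
the non-triviality of a Hopf fibration. The proof covers the Cayley hyperbolic
plane and corrects some details of the original statements.

\tableofcontents

\section{Introduction}

\subsection{Background}

When the oriented geodesics of a Riemannian manifold $M$ form a manifold $L(M)$,
this manifold has a canonical symplectic form \cite{B}. Symmetries of $M$ can
produce much more. The oriented lines of $E^3$ carry a complex structure, used by
Hitchin \cite{H}, and a neutral K\"ahler metric, studied by Guilfoyle and
Klingenberg \cite{GK}. Salvai found the invariant metrics when $M$ is Euclidean
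or real hyperbolic space \cite{S1,S2}.

The general classification, for space forms of any signature and for rank one
symmetric spaces, is due to Alekseevsky, Guilfoyle and Klingenberg \cite{AGK}.
They treat five families separately: flat, real, complex, quaternionic and
octonionic. Their tools are explicit reductive decompositions, commutator tables,
Nijenhuis tensors and the roots of $F_4$.

There are other routes to parts of the result. Anciaux \cite{A} constructs the
structures for non-flat space forms from the Pl\"ucker embedding, and refers to
\cite{AGK} for uniqueness. For projective spaces $L(M)$ is a flag manifold, so the
root theory of Borel and Hirzebruch \cite{BH} applies; Kotschick and Terzi\'c
\cite{KT} work this out for the flag manifold which is $L(\bC P^n)$. For hyperbolic
spaces one can use the classification of homogeneous para-K\"ahler manifolds by
gradations and Satake diagrams \cite{AMT}.

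Here two observations replace both the computations and the structure theory.
\begin{itemize}
\item On Jacobi fields along a geodesic $\gamma$, every invariant endomorphism has
the form $Y\mapsto aY-bY'$, where $a$ and $b$ commute with the rotations about
$\gamma$ (Proposition \ref{p:main}). This holds for every curvature and signature
under consideration.
\item In non-constant curvature, one invariant distribution on $L(M)$ restricts,
on the sphere of geodesics through a point, to the horizontal distribution of a Hopf
fibration (Lemma \ref{l:hopf}). Its non-integrability excludes all the
remaining 2-forms and almost (para)complex structures.
\end{itemize}

Several ingredients are borrowed. The description of tangent vectors to $L(M)$ as
Jacobi fields is classical \cite{B}. Proposition \ref{p:main} is closest to the
proof of \cite[Theorem 1]{S2}, where the metrics on $L(H^n)$ are found from the
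endomorphisms commuting with the isotropy group; the reflection of Lemma
\ref{l:sym} also appears there. Deducing integrability from positivity of
eigenvalues is the idea behind the criteria of \cite{BH,AMT}. In negative curvature
the integrable structure is the stable--unstable splitting used by Kanai \cite{K}.
The sign change which produces the non-integrable structure is familiar from
twistor theory \cite{ES}.

\subsection{Main results}

Throughout, \emph{invariant} refers to the identity component $G$ of the isometry
group of $M$. Metrics, including K\"ahler metrics, may be indefinite. An almost
para-complex structure is a field of traceless endomorphisms with square $1$.
For a bilinear form $\sigma$ and an endomorphism $A$ we put
$\sigma\circ A=\sigma(A\,\cdot,\cdot)$, and call $A$ \emph{compatible} with $\sigma$
if $\sigma(A\,\cdot,\cdot)=-\sigma(\cdot,A\,\cdot)$. A symplectic form $\sigma$ and a
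compatible almost (para)complex structure $I$ give an almost (para)K\"ahler metric
$\sigma\circ I$, which is (para)K\"ahler when $I$ is integrable.

Write $E^{p+1,q}$ for flat space of signature $(p+1,q)$, $E(p+1,q)$ for its
connected group of motions, and $S^{p,q}$ for the quadric $\langle x,x\rangle=1$ in it
(one sheet if $p=0$). For $\e=\pm1$, let $L^\e$ be the space of oriented geodesics
with $\langle\dot\gamma,\dot\gamma\rangle=\e$, or one component if that space is
disconnected. Its tangent space at $\gamma$ will be identified with $\gm=P\otimes V$,
where $P=\bR^2$ and $V=\dot\gamma(0)^\perp$. The metrics of the factors are
$g_P,g_V$. On a two-dimensional factor, $I_P,I_V$ denote the associated (para)complex
structures and $\omega_P,\omega_V$ the area forms; signs are fixed in section 3.
If $\dim V=2$, put $\delta=1$ when $V$ is definite and $\delta=-1$ otherwise.

\begin{MTh}\label{MT:1}
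\begin{enumerate}
\item[i)] The manifold
$L^+(E^{p+1,q})=L^-(E^{q,p+1})=E(p+1,q)/SO^0(p,q)\cdot\bR$
is symplectic symmetric, and $\gm=P\otimes V$ is an invariant Grassmann structure on it.
If $p+q=2$, it has an invariant structure $(g,I)$ of signature $(2,2)$ which is
K\"ahler for $(p,q)=(2,0),(0,2)$ and para-K\"ahler for $(p,q)=(1,1)$.

\item[ii)] Let $p+q>3$. Up to scale, $L^\e(S^{p,q})$ has exactly one invariant
symplectic form $\omega$ and one invariant metric $g$. Up to sign, it has exactly one
invariant complex $(\e=1)$ or para-complex $(\e=-1)$ structure $I$. The metric
$g=\omega\circ I$ is K\"ahler of signature $(2(p-1),2q)$ for $\e=1$, and neutral
para-K\"ahler for $\e=-1$.

\item[iii)] Let $p+q=3$. The invariant 2-forms on $L^\e(S^{p,q})$ are parallel and
closed, with basis $\omega=\omega_P\otimes g_V$, $\omega'=g_P\otimes\omega_V$. The
invariant metrics are
\[
h=\lambda g+\mu g',\qquad g=g_P\otimes g_V,\quad g'=\omega_P\otimes\omega_V,
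\qquad \e\lambda^2\ne\delta\mu^2,
\]
and $g'$ is neutral. The invariant structures $I=I_P\otimes1$ and $I'=1\otimes I_V$
are parallel, with $I^2=-\e$ and $I'^2=-\delta$. Each makes every $h$ K\"ahler or
para-K\"ahler, according to the sign of its square. The K\"ahler forms are
\[
h\circ I=-\e\lambda\,\omega+\mu\,\omega',\qquad
h\circ I'=-\delta\mu\,\omega+\lambda\,\omega'.
\]
Here $V$ has signature $(p-1,q)$ for $\e=1$ and $(p,q-1)$ for $\e=-1$.
\end{enumerate}
\end{MTh}

Next let $M$ be $\bF P^n$ or $\bF H^n$, where $\bF=\bC,\bH,\bO$ and $n\ge2$, with $n=2$
for $\bO$. Let $B$ be the Killing form and $h_1$ the generator of translations along
$\gamma$. For $\bF=\bC$ let $h_0$ generate the centre of the group of rotations about
$\gamma$. As in \cite{AGK} we put $\omega_r=d(B\circ h_r)$ and
$\omega^t=\omega_1+t\omega_0$; the normalizations are given in section 4.

\begin{MTh}\label{MT:2}
\begin{enumerate}
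\item[i)] Up to scale, the invariant symplectic forms on
$L(\bC P^n)=SU_{n+1}/T^2\cdot SU_{n-1}$ are the $\omega^t$ with $t\ne\pm1$. Up to sign
there are four invariant almost complex structures, and exactly three are integrable.
Each of the four is compatible with each $\omega^t$.
\item[ii)] On $L(\bH P^n)=Sp_{n+1}/T^1\cdot Sp_1\cdot Sp_{n-1}$ and on
$L(\bO P^2)=F_4/T^1\cdot Spin_7$ there is exactly one invariant symplectic form $\omega$
up to scale, and one invariant complex structure $J$ up to sign. Up to scale,
$\omega\circ J$ is the only invariant K\"ahler metric.
\item[iii)] These spaces carry no invariant almost para-complex structure.
\item[iv)] In each case $\omega_1$ is the canonical symplectic form.
\end{enumerate}
\end{MTh}

\begin{MTh}\label{MT:3}
\begin{enumerate}
\item[i)] Up to scale, the invariant symplectic forms on
$L(\bC H^n)=SU_{1,n}/\bR\cdot T^1\cdot SU_{n-1}$ are the $\omega^t$, $t\in\bR$. Up to
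sign there are two invariant almost para-complex structures, and exactly one is
integrable. Both are compatible with each $\omega^t$.
\item[ii)] On $L(\bH H^n)=Sp_{1,n}/\bR\cdot Sp_1\cdot Sp_{n-1}$ and on
$L(\bO H^2)=F_{4(-20)}/\bR\cdot Spin_7$ there is exactly one invariant symplectic form
$\omega$ up to scale. Up to sign there are two invariant almost para-complex
structures, both compatible with $\omega$, and exactly one is integrable.
\item[iii)] These spaces carry no invariant almost complex structure.
\item[iv)] In each case $\omega_1$ is the canonical symplectic form.
\end{enumerate}
\end{MTh}

These are the three Main Theorems of the arXiv version of \cite{AGK}, with $\bO H^2$
added and with the following necessary corrections.
\begin{itemize}
\item In \ref{MT:1}\,i) a K\"ahler structure is asserted there also for $(p,q)=(1,1)$.
We show that this case has no invariant almost complex structure.
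\item In \ref{MT:1}\,iii) both K\"ahler forms are given there as
$\lambda\omega+\mu\omega'$, which would force $I=I'$.
\item In \ref{MT:2}\,i) two integrable structures are counted there, and the two
degenerate members of the family $\omega^t$ are not excluded. The number three agrees
with \cite[\S2.2]{KT}, where two of the three are shown to be equivalent under an
automorphism.
\end{itemize}
In notation, the coset space in \ref{MT:1}\,i) is labelled $L^-(E^{p+1,q})$ there, and the
factor $\bR$ in Main Theorem \ref{MT:3} is written as a torus. We have not compared the
texts of the journal version and its erratum, and claim no priority for the corrections
or for the case $\bO H^2$. The contribution of this paper is the proof.

Table 1 lists the algebra $\cA$ of invariant endomorphisms, the dimension of the space
of closed invariant 2-forms, and the numbers of structures up to sign.

\begin{table}[ht]
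\centering\small
\caption{The algebra $\cA$ and the structures it contains}
\medskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\cA$ & Closed & \multicolumn{2}{c|}{Complex} & \multicolumn{2}{c|}{Para-complex}\\
 & & 2-forms & Int & Non & Int & Non\\ \hline\hline
$L^+(S^{p,q})$, $p+q>3$ & $\bC$ & 1 & 1 & 0 & 0 & 0\\
$L^-(S^{p,q})$, $p+q>3$ & $\bR^2$ & 1 & 0 & 0 & 1 & 0\\ \hline
$L(\bC P^n)$ & $\bC^3$ & 2 & 3 & 1 & 0 & 0\\
$L(\bH P^n)$, $L(\bO P^2)$ & $\bC^2$ & 1 & 1 & 1 & 0 & 0\\ \hline
$L(\bC H^n)$ & $\bC^2\oplus\bR^2$ & 2 & 0 & 0 & 1 & 1\\
$L(\bH H^n)$, $L(\bO H^2)$ & $\bR^4$ & 1 & 0 & 0 & 1 & 1\\ \hline
\end{tabular}
\end{table}

\subsection{Outline of paper}

Section 2 contains the linear algebra common to all cases. Section 3 deduces Main
Theorem \ref{MT:1}. Section 4 proves Main Theorems \ref{MT:2} and \ref{MT:3} together,
as Theorems \ref{t:symp}, \ref{t:almost} and \ref{t:int}. Besides textbook differential
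geometry, we quote only the curvature and isotropy of $M$ itself, stated in section 4.1.
No result of \cite{AGK}, or of the theories in \cite{BH,AMT}, is used.

\section{The Space of Oriented Geodesics of a Symmetric Space}

\subsection{Jacobi fields and the canonical symplectic structure}

Let $M$ be any of the spaces above, and $\gamma$ a non-null geodesic of unit speed. Put
$o=\gamma(0)$, $v=\dot\gamma(0)$ and $V=v^\perp\subset T_oM$. The component $SM$ of the unit
tangent bundle containing $v$ is $G/K_v$, where $K_v$ is the stabilizer of $v$. Its
quotient by the geodesic flow is the space of geodesics $L=G/H$.

As $M$ is symmetric, there are transvections $\tau_s=\exp(sh_1)\in G$ which send
$\gamma(t)$ to $\gamma(t+s)$, induce parallel transport along $\gamma$ and commute with
$K_v$. An element of $H$ takes $v$ to some $\dot\gamma(s)$, so
\begin{equation}\label{e:H}
H=\{\tau_s\}\cdot K_v .
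\end{equation}

The space $T_vSM$ consists of the Jacobi fields along $\gamma$ with $Y'\perp\dot\gamma$, and
the direction of the flow is $Y=\dot\gamma$. Hence $\gm=T_\gamma L$ is the space of normal
Jacobi fields. In a parallel frame these are the solutions $Y:\bR\to V$ of
\[
Y''+RY=0,
\]
where the Jacobi operator $R\in\End V$ is constant, self-adjoint and commutes with $K_v$.
Identify $\gm$ with $V\oplus V$ by $Y\mapsto(x,y)=(Y(0),Y'(0))$. Then $K_v$ acts diagonally,
and $\tau_s$ acts by $Y(t)\mapsto Y(t-s)$. So $h_1$ acts by $Y\mapsto-Y'$, that is, by
\begin{equation}\label{e:D}
D(x,y)=(-y,Rx),\qquad D^2=-R .
\end{equation}

The canonical symplectic form $\omega$ on $L$ is induced by $d\theta$, where $\theta$ is
the Liouville form $\sum p_i\,dx^i$ restricted to $SM$. It is the Wronskian:
for $X=(x,y)$ and $\tilde X=(\tilde x,\tilde y)$,
\begin{equation}\label{e:omega}
\omega(X,\tilde X)=\langle y,\tilde x\rangle-\langle x,\tilde y\rangle,\qquad
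\omega(DX,\tilde X)=\langle Rx,\tilde x\rangle+\langle y,\tilde y\rangle .
\end{equation}

\subsection{Invariant endomorphisms and bilinear forms}

We identify invariant tensor fields and distributions on $L$ with their values at
$\gamma$, which are the $H$-invariant tensors and subspaces of $\gm$. Let $\cA$ be the
commutant of $H$ in $\End\gm$, and $\cC$ the commutant of $K_v$ in $\End V$. The algebra
$\cC$ contains $R$, is closed under the adjoint $a\mapsto a^*$, and acts diagonally on
$\gm$. We shall see in Lemmas \ref{l:so} and \ref{l:C} that it is always commutative.

\begin{Prop}\label{p:main}
Suppose that $\cC$ is commutative.
\begin{enumerate}
\item[i)] $\cA=\cC\oplus\cC D$, and this algebra is commutative.
\item[ii)] The invariant bilinear forms are the forms $\omega\circ(a+bD)$ with $a,b\in\cC$.
Such a form is skew-symmetric exactly when $a^*=a$, $b^*=-b$, and symmetric exactly when
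$a^*=-a$, $b^*=b$.
\item[iii)] If $a^*=-a$ and $b^*=b$, then $a+bD$ is compatible with every invariant
bilinear form.
\end{enumerate}
\end{Prop}

\begin{proof}
i) Elements of $\cC$ commute with $R$, hence with $D$, so $\cC+\cC D$ is a commutative
subalgebra of $\cA$. Given $A\in\cA$, the equation $A(0,y)=(-by,ay)$ defines $a,b\in\cC$.
They are the unique elements for which $A-a-bD$ vanishes on $0\oplus V$. This difference
commutes with $D$, so it also vanishes on $D(0\oplus V)=V\oplus0$.

ii) Since $\omega$ is invariant and non-degenerate, the invariant forms are the
$\omega\circ A$ with $A\in\cA$. By (\ref{e:omega}), the $\omega$-adjoint of $A=a+bD$ is
$A^\dagger=a^*-b^*D$. The transpose of $\omega\circ A$ is $-\omega\circ A^\dagger$.

iii) The hypothesis on $I=a+bD$ says that $I^\dagger=-I$. For $A\in\cA$ we get
$\omega(AIX,\tilde X)=\omega(IAX,\tilde X)=-\omega(AX,I\tilde X)$.
\end{proof}

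\section{Pseudo-Riemannian Space Forms}

Here $K_v=SO^0(V)$ and $R=\e\,\mathrm{Id}$, where $\e=\langle v,v\rangle$ on $S^{p,q}$ and we
set $\e=0$ in flat space. Write $\gm=V\oplus V=P\otimes V$. Formulas (\ref{e:D}) and
(\ref{e:omega}) take the form $D=I_P\otimes1$ and $\omega=\omega_P\otimes g_V$, which defines
$I_P$ and $\omega_P$. Put $g_P=\omega_P\circ I_P=\mathrm{diag}(\e,1)$. The transvections act
on $P$ and $K_v$ acts on $V$, so the tensor decomposition is an invariant Grassmann
structure.

If $\dim V=2$, let $I_V$ be a generator of $\mathfrak{so}(V)$ with $I_V^2=-\delta$, and put
$\omega_V=g_V\circ I_V$ and $I'=1\otimes I_V$. Both $D$ and $I'$ are traceless.

\begin{Lem}\label{l:so}
The commutant of $SO^0(V)$ is $\bR$ if $\dim V\ne2$, and $\bR\oplus\bR I_V$ if $\dim V=2$.
\end{Lem}

\begin{proof}
In dimension one there is nothing to prove. In dimension two, only polynomials in the
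non-scalar matrix $I_V$ commute with it. In higher dimension take an orthonormal basis
$(e_i)$. An operator commuting with all $e_i\wedge e_k\in\mathfrak{so}(V)$ preserves their
images, the coordinate planes, and so is diagonal. Commuting with $e_i\wedge e_k$ makes its
$i$-th and $k$-th entries equal.
\end{proof}

\begin{Lem}\label{l:sym}
$L$ is a symmetric space. Its invariant tensors are parallel, its invariant forms are
closed, and its invariant almost (para)complex structures are integrable.
\end{Lem}

\begin{proof}
The reflection of $M$ which fixes $\gamma$ pointwise and is $-1$ on $V$ normalizes $G$,
commutes with $H$ and acts as $-1$ on $\gm$. So $G/H$ is symmetric. The canonical connection
of a symmetric space is torsion-free and makes every invariant tensor parallel
\cite[Ch.~XI, \S3]{KN}, which gives the other claims.
\end{proof}

In particular the canonical connection is the Levi-Civita connection of every invariant
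metric. By Proposition \ref{p:main}\,iii), $D$ and $I'$ are compatible with all invariant
metrics and 2-forms.

\subsection{Flat spaces}

Reversing the sign of the metric gives $L^+(E^{p+1,q})=L^-(E^{q,p+1})$. For a spacelike line
in $E^{p+1,q}$ the space $V$ has signature $(p,q)$, so $H=SO^0(p,q)\cdot\bR$ by (\ref{e:H}).
By Lemma \ref{l:sym}, $(L,\omega)$ is symplectic symmetric. If $\dim V=2$, then
$(\omega\circ I',I')$ is K\"ahler for $\delta=1$ and para-K\"ahler for $\delta=-1$. The metric
vanishes on the plane $0\oplus V$, so its signature is $(2,2)$. This proves Main Theorem
\ref{MT:1}\,i).

The exception $\delta=-1$ cannot be removed. Since $D^2=0$, the equation $(a+bD)^2=-1$
implies $a^2=-1$, which has no solution in $\cC\cong\bR\oplus\bR$.

\subsection{Non-flat spaces}

Now $I=D$ satisfies $I^2=-\e=\mp1$. So $g=\omega\circ I=g_P\otimes g_V$ is K\"ahler for $\e=1$
and para-K\"ahler for $\e=-1$. In the first case $V$ has signature $(p-1,q)$ and $g$ has
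signature $(2(p-1),2q)$. In the second $g$ is neutral, because $g_P$ is.

Let $p+q>3$, so that $\cC=\bR$. By Proposition \ref{p:main}, the invariant 2-forms are the
multiples of $\omega$, and the invariant symmetric forms are the multiples of $g$. The only
non-scalar elements of $\cA=\bR\oplus\bR I$ with square $\pm1$ are $\pm I$. This proves Main
Theorem \ref{MT:1}\,ii).

Let $p+q=3$, so that $\cC=\bR\oplus\bR I_V$ with $I_V^*=-I_V$. By Proposition \ref{p:main}, the
invariant 2-forms and the invariant symmetric forms have the respective bases
\[
\omega,\quad \omega'=\omega\circ II'=g_P\otimes\omega_V
\qquad\text{and}\qquad
g=\omega\circ I,\quad g'=\omega\circ I'=\omega_P\otimes\omega_V .
\]
The metric $g'$ vanishes on $0\oplus V$ and so is neutral. Since
$(\lambda I+\mu I')(\lambda I-\mu I')=\delta\mu^2-\e\lambda^2$, the form
$h=\omega\circ(\lambda I+\mu I')$ is non-degenerate exactly when this number is non-zero.
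We have seen that $I$ and $I'$ are parallel and compatible with $h$. Multiplying
$\lambda I+\mu I'$ by $I$ and by $I'$ gives the stated K\"ahler forms. This proves Main Theorem
\ref{MT:1}\,iii).

\section{Projective and Hyperbolic Spaces over $\bC$, $\bH$ and $\bO$}

\subsection{The Hopf fibration}

Let $M=G/K$ be $\bF P^n$ (put $\e=1$) or $\bF H^n$ (put $\e=-1$), with sectional curvatures
between $\e$ and $4\e$, and let $d=\dim_\bR\bF$. We use the following classical description of
$T_oM$; see \cite[Ch.~3]{B} and \cite{Z}. Passing from the projective to the hyperbolic space
changes only the sign of the curvature.

\begin{quote}
The group $K$ acts transitively on the unit sphere $S\subset T_oM$ and preserves the Hopf
fibration $S^{d-1}\to S\to\bF P^{n-1}$, where $\bO P^1=S^8$. Let $V_1$ and $V_2$ be the
horizontal and vertical subspaces of $V=T_vS$, of dimensions $d(n-1)$ and $d-1$. Then
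$R=\e k^2$ on $V_k$. The group $K_v$ is $U_{n-1}$, $Sp_1\cdot Sp_{n-1}$ or $Spin_7$. It acts on
$V_1=\bC^{n-1}$, $\bH^{n-1}$ by the standard representation, on $V_1=\bO$ by the spin
representation, and on $V_2$ as the full group $SO(V_2)$.
\end{quote}

With (\ref{e:H}) this gives the coset spaces in Main Theorems \ref{MT:2} and \ref{MT:3}, where
$G$ is replaced by its usual finite cover. Let $\pi_k$ be the projection onto $V_k$. For
$\bF=\bC$ let $h_0=i\,\mathrm{Id}\in\mathfrak u_{n-1}$, and let $j$ be its action on $V$: it is
multiplication by $i$ on $V_1$ and zero on $V_2$. For $\bF=\bH,\bO$ put $h_0=0$ and $j=0$.

\begin{Lem}\label{l:C}
$\cC$ is spanned by $\pi_1,\pi_2$ and $j$. In particular it is commutative.
\end{Lem}

\begin{proof}
The real span of $K_v$ in $\End V_1$ is $M_{n-1}(\bC)$ for $\bF=\bC$. For $\bH$ it is
$M_{n-1}(\bH)\otimes_\bR\bH=\End V_1$, and for $\bO$ it is the even Clifford algebra
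$Cl^0_7=\End\bR^8$. So $V_1$ is irreducible, with commutant $\bC$, $\bR$, $\bR$ respectively.
The module $V_2$ is irreducible, with commutant $\bR$ by Lemma \ref{l:so}. The two are
inequivalent, since $\dim V_1$ is even and $\dim V_2$ is odd.
\end{proof}

Put $\gm_k=V_k\oplus V_k$ and $I_k=\frac1k\pi_kD$, so that $I_k^2=-\e\pi_k$. Let $\iota=i$ if
$\e=1$ and $\iota=1$ if $\e=-1$. Then $\gm_k^\bC=U_k\oplus U_{-k}$, where $D=\pm k\iota$ on
$U_{\pm k}$, and $U_{\pm k}\cong V_k^\bC$ as $K_v$-modules. For $\e=-1$ no complexification is
needed, and we take these eigenspaces to be real.

\begin{Lem}\label{l:hopf}
The invariant distribution $\gm_1$ on $L$ is not integrable.
\end{Lem}

\begin{proof}
Let $f:S\to L$ send a unit vector to its geodesic. This map is $K$-equivariant and
$df_v(y)=(0,y)$, so $df^{-1}(\gm_1)$ is the horizontal distribution of the Hopf fibration. If
$\gm_1$ were locally of the form $\ker d\phi$, the horizontal distribution would be
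$\ker d(\phi\circ f)$, and so integrable. A bundle with compact fibre and a flat connection over
a simply connected base is trivial. We would get
$S^{dn-1}\cong S^{d-1}\times\bF P^{n-1}$, which contradicts $H^{d-1}(S^{dn-1})=0$.
\end{proof}

\subsection{Symplectic structures}

Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition, so that
$h_1\in\mathfrak p=T_oM$ is the vector $v$. Scale $B$ to agree with the metric on $\mathfrak p$.
For $r=0,1$, the left-invariant 1-form $B\circ h_r=B(h_r,\cdot)$ on $G$ has differential
\begin{equation}\label{e:KKS}
\omega_r(X,Y)=-B([h_r,X],Y).
\end{equation}
Since $H$ fixes $h_r$, this descends to a closed invariant 2-form on $L$.

\begin{Th}\label{t:symp}
The canonical form $\omega$ equals $\omega_1$. Up to scale, the invariant symplectic forms are
$\omega_1$ for $\bF=\bH,\bO$, and $\omega^t=\omega_1+t\omega_0$ for $\bF=\bC$, where $t\ne\pm1$ for
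$\bC P^n$ and $t$ is arbitrary for $\bC H^n$.
\end{Th}

\begin{proof}
The pull-back of $\theta$ under $G\to SM$ is left-invariant, and its value at the identity is
$X\mapsto\langle v,X_{\mathfrak p}\rangle=B(h_1,X)$. Hence $\omega=\omega_1$. The commuting elements
$h_0,h_1$ act on $\gm$ as $j,D$, so (\ref{e:KKS}) gives $\omega_0\circ D=\omega_1\circ j$. Thus
\[
\omega_0=\omega\circ jD^{-1}=-\e\,\omega\circ jD .
\]
By Proposition \ref{p:main}\,ii) and Lemma \ref{l:C}, the invariant 2-forms are therefore spanned
by $\omega_1$, $\omega_0$ and $\omega\circ\pi_2$. The last is not closed: its kernel is $\gm_1$,
whereas the kernel of a closed 2-form of constant rank is integrable. So the closed invariant
2-forms are spanned by $\omega_1$ and $\omega_0$.

For $\bF\ne\bC$ we have $\omega_0=0$. For $\bF=\bC$ the form $\omega_0$ is degenerate, and
$\omega^t\circ D=\omega\circ(D+tj)$. The eigenvalues of $D+tj$ are $\pm2\iota$ and
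$\pm\iota\pm it$, with independent signs. One of them vanishes exactly when $\e=1$ and $t=\pm1$.
\end{proof}

\subsection{Complex and para-complex structures}

\begin{Th}\label{t:almost}
Up to sign, the invariant almost complex and almost para-complex structures on $L$ are
\[
I_1+I_2,\qquad I_1-I_2,\qquad\text{and, for $\bC P^n$ only,}\qquad j+I_2,\qquad -j+I_2 .
\]
They are almost complex if $\e=1$ and almost para-complex if $\e=-1$. Each is compatible with
every invariant 2-form.
\end{Th}

\begin{proof}
By Proposition \ref{p:main} and Lemma \ref{l:C}, $\cA$ is spanned by
$\pi_1,I_1,j,jI_1,\pi_2,I_2$, and the listed elements are compatible with every invariant form.

Let $\e=1$. For $\bF\ne\bC$ the algebra $\cA$ is $\bC^2$, with one factor acting on each $\gm_k$.
For $\bF=\bC$ it is $\bC^3$, because $\gm_1$ splits into the two halves
$\{(x,\mp jx):x\in V_1\}$, on which $j=\pm I_1$. So $-1$ has four, respectively eight, square
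roots, and these are the listed elements and their negatives. An involution in $\cA$ is $\pm1$
on each summand. Its trace on $\gm_1$ is $0$ or $\pm2d(n-1)$, a multiple of $4$, while its trace
$\pm2(d-1)$ on $\gm_2$ is not. Hence no involution is traceless.

Let $\e=-1$. Then $\cA$ preserves the four real spaces $U_k$, and acts on each through a field,
$\bR$ or $\bC$. Since $\dim U_2$ is odd, $-1$ has no square root. An involution is a sign $s_k$ on
each $U_k$, and has trace
\[
(s_1+s_{-1})\dim V_1+(s_2+s_{-2})\dim V_2 .
\]
As $\dim V_1\ne\dim V_2$, this vanishes exactly when $s_{-k}=-s_k$ for $k=1,2$, that is, for
$\pm I_1\pm I_2$.
\end{proof}

An almost (para)complex structure is integrable exactly when its two eigendistributions, for the
eigenvalues $\pm\iota$, are involutive. For an invariant distribution $W\subset\gm^\bC$, the
obstruction to involutivity is the tensor
\[
F_W:\Lambda^2W\to\gm^\bC/W,\qquad F_W(X,Y)=[X,Y]\bmod W,
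\]
defined by the bracket of local sections. It is $H$-equivariant. Since $Z=D+tj$ is the action of
the element $h_1+th_0$ of the Lie algebra of $H$, we have
\begin{equation}\label{e:add}
Z\,F_W(X,Y)=F_W(ZX,Y)+F_W(X,ZY).
\end{equation}
In other words, $F_W$ adds the eigenvalues of the diagonalizable operator $Z$.

\begin{Th}\label{t:int}
The structure $I_1-I_2$ is not integrable. The other structures of Theorem \ref{t:almost} are
integrable.
\end{Th}

\begin{proof}
For $I=I_1+I_2$ take $Z=D$. For $I=\pm j+I_2$ on $L(\bC P^n)$ take $Z=D\pm2j$. In each case the
eigenvalues of $Z$ lie in $\{\iota,2\iota,3\iota\}$ on the $\iota$-eigenspace of $I$, and in
$\{-\iota,-2\iota,-3\iota\}$ on the other eigenspace. A sum of two numbers from one set never
lies in the other. By (\ref{e:add}), both eigendistributions are involutive.

The eigendistributions of $I_1-I_2$ are $U_1\oplus U_{-2}$ and $U_{-1}\oplus U_2$. Suppose both are
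involutive, and consider $F=F_{\gm_1}$, with values in $U_2\oplus U_{-2}$. Then
$F(U_{\pm1},U_{\pm1})\subset U_{\mp2}$. On the other hand, (\ref{e:add}) with $Z=D$ gives
$F(U_{\pm1},U_{\pm1})\subset U_{\pm2}$ and $F(U_1,U_{-1})=0$. Hence $F=0$, contrary to Lemma
\ref{l:hopf}.
\end{proof}

Theorems \ref{t:symp}, \ref{t:almost} and \ref{t:int} contain all of Main Theorems \ref{MT:2} and
\ref{MT:3} except the statement on K\"ahler metrics in \ref{MT:2}\,ii). An invariant K\"ahler
structure consists of an invariant symplectic form and a compatible invariant complex structure.
On $L(\bH P^n)$ and $L(\bO P^2)$ its metric is therefore a multiple of $\omega\circ J$, where
$J=I_1+I_2$. This metric is positive definite, since by (\ref{e:omega}) it is the orthogonal sum
of the forms $k|x|^2+\frac1k|y|^2$ on $\gm_k$. The proof of the Main Theorems is complete.

\begin{thebibliography}{99}

\bibitem{AGK} D.\,V. Alekseevsky, B. Guilfoyle and W. Klingenberg, \emph{On the geometry of spaces
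of oriented geodesics}, arXiv:0911.2602; Ann. Global Anal. Geom. {\bf 40} (2011), 389--409.
Erratum, ibid. {\bf 50} (2016), 97--99.

\bibitem{AMT} D.\,V. Alekseevsky, C. Medori and A. Tomassini, \emph{Homogeneous para-K\"ahler
Einstein manifolds}, Russian Math. Surveys {\bf 64} (2009), 1--43; arXiv:0806.2272.

\bibitem{A} H. Anciaux, \emph{Spaces of geodesics of pseudo-Riemannian space forms and normal
congruences of hypersurfaces}, Trans. Amer. Math. Soc. {\bf 366} (2014), 2699--2718;
arXiv:1112.1758.

\bibitem{B} A.\,L. Besse, \emph{Manifolds all of whose Geodesics are Closed}, Springer, 1978.

\bibitem{BH} A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces I},
Amer. J. Math. {\bf 80} (1958), 458--538.

\bibitem{ES} J. Eells and S. Salamon, \emph{Twistorial construction of harmonic maps of surfaces
into four-manifolds}, Ann. Scuola Norm. Sup. Pisa {\bf 12} (1985), 589--640.

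\bibitem{GK} B. Guilfoyle and W. Klingenberg, \emph{An indefinite K\"ahler metric on the space of
oriented lines}, J. London Math. Soc. {\bf 72} (2005), 497--509.

\bibitem{H} N.\,J. Hitchin, \emph{Monopoles and geodesics}, Comm. Math. Phys. {\bf 83} (1982),
579--602.

\bibitem{K} M. Kanai, \emph{Geodesic flows of negatively curved manifolds with smooth stable and
unstable foliations}, Ergodic Theory Dynam. Systems {\bf 8} (1988), 215--239.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II,
Interscience, 1969.

\bibitem{KT} D. Kotschick and S. Terzi\'c, \emph{Chern numbers and the geometry of partial flag
manifolds}, Comment. Math. Helv. {\bf 84} (2009), 587--616; arXiv:0709.3026.

\bibitem{S1} M. Salvai, \emph{On the geometry of the space of oriented lines of Euclidean space},
Manuscripta Math. {\bf 118} (2005), 181--189.

\bibitem{S2} M. Salvai, \emph{On the geometry of the space of oriented lines of the hyperbolic
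space}, Glasgow Math. J. {\bf 49} (2007), 357--366; arXiv:math/0702365.

\bibitem{Z} W. Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces},
Math. Ann. {\bf 259} (1982), 351--358.

\end{thebibliography}

\end{document}
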